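\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.25em,topsep=0.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\qf}{\operatorname{qf}}
\newcommand{\pr}{\operatorname{pr}}

\title[Finite Intersections of Pr\"ufer Domains]{Krull Domains Are Intersections of Two Principal Ideal Domains,\\ and Integrally Closed Domains Need Not Be\\ Finite Intersections of Pr\"ufer Overrings}
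\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two questions on representing a domain by finitely many overrings.
First, a domain is a Krull domain if and only if it is the intersection of two
principal ideal overrings. More generally, every finite character family of
valuation rings of a field splits into two subfamilies with Pr\"ufer
intersections. Second, an integrally closed domain need not be a finite
intersection of Pr\"ufer overrings. The least number of Pr\"ufer overrings
required takes every value $1,2,\ldots,\aleph_0$ on completely integrally
closed overrings of $\Z[x]$, and every infinite regular value on GCD domains.
\end{abstract}

\maketitle

\section{Background and main results}

By Krull's theorem, an integrally closed domain is the intersection of its
valuation overrings. The valuation overrings of a Pr\"ufer domain are just its
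localizations at primes. It is therefore natural to ask whether the valuation
rings in Krull's theorem can be collected into finitely many Pr\"ufer domains,
much as a variety is covered by finitely many affine charts.

We first fix the terminology. An \emph{overring} of a domain $D$ is a ring
between $D$ and its quotient field $\qf(D)$. A domain is \emph{Pr\"ufer} if its
nonzero finitely generated ideals are invertible, \emph{B\'ezout} if they are
principal, and a \emph{GCD domain} if the intersection of any two principal
ideals is principal. A family $\X$ of valuation rings of a field $K$ has
\emph{finite character} if each element of $K^\times$ is a unit in all but
finitely many members of $\X$. A \emph{domain of finite character} is the
intersection of such a family of valuation overrings. It is a \emph{Krull
domain} if the family can be chosen to consist of rank-one discrete valuation
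rings (DVRs). Normal Noetherian domains and unique factorization domains are
Krull domains. Fields count as principal ideal domains (PIDs).

Many criteria ensure that an intersection of valuation rings is Pr\"ufer.
Nagata treated finite families \cite[(11.11)]{Nagata}. Gilmer and Roquette
imposed conditions on the residue fields \cite{Gilmer,Roquette}. Olberding and
Roitman treated families whose members contain a common field of cardinality
larger than that of the family \cite{OR}. A unified account is given in
\cite{OlbGeom}. Our starting point is the use of the last criterion by Tran and
Nguyen \cite{TN} in their study of divisorial primes along chains of B\'ezout
domains. In \cite[Section~10]{TN} they work over a field of cardinality
$\aleph_\omega$ in order to exhaust the closed points of a projective line by a
sequence of subfamilies with B\'ezout intersections. We show that every finite
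character family of DVRs can be exhausted in this way, with no ground field at
all. This bears on the following two questions.

\begin{enumerate}[label=\textup{(\alph*)}]
\item Is every Krull domain an intersection of finitely many PID overrings? Do
two suffice?
\item Is every integrally closed domain an intersection of finitely many
Pr\"ufer overrings?
\end{enumerate}

Question (a) goes back to the 1985 paper of D.~D.~Anderson and D.~F.~Anderson
\cite{AA}. They proved that every Krull domain is the intersection of a PID and
a field, where the PID lies in a larger field. They also gave several sufficient
conditions for a representation by two PID or factorial overrings. Question (b)
is the subject of Olberding's article \cite{OlbFin}, which treats special
classes of domains. As far as we know, both questions have remained open in
general. We show that the answer to (a) is yes and the answer to (b) is no.

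The positive answer comes from an extension of Nagata's theorem to infinite
families. It places no restriction on cardinalities, ranks or residue fields.

\begin{theorem}[Splitting]\label{thm:split}
Let $\X$ be a finite character family of valuation rings of a field $K$. There
is a map $c:\X\to\N$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $j\in\N$, the ring
\[
 R_j=\bigcap_{V\in\X,\ c(V)\neq j}V
\]
is a Pr\"ufer domain with quotient field $K$.
\item If $\X$ consists of DVRs, then every $R_j$ is a PID.
\end{enumerate}
\end{theorem}

\begin{theorem}[Two overrings suffice]\label{thm:krull}
A domain is a Krull domain if and only if it is the intersection of two PID
overrings. Every Krull domain is also the intersection of a descending sequence
of PID overrings. Every domain of finite character is the intersection of two
Pr\"ufer overrings, and of a descending sequence of Pr\"ufer overrings.
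\end{theorem}

For an integrally closed domain $D$, let $\pr(D)$ be the least cardinality of a
nonempty family of Pr\"ufer overrings with intersection $D$. Finite character
thus gives $\pr(D)\leq2$. Without finite character there is no bound.

\begin{theorem}[No bound in general]\label{thm:number}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $A$ be a two-dimensional domain that is finitely generated over $\Z$
or over a countable field. For every $n$ with $1\leq n\leq\aleph_0$, there is
an overring $D$ of $A$ that is a countable intersection of DVRs and has
$\pr(D)=n$.
\item For every infinite regular cardinal $\kappa$, there is a GCD domain $D$
with $\pr(D)=\kappa$.
\end{enumerate}
In both cases the minimum is attained by B\'ezout overrings.
\end{theorem}

In particular, (b) fails for completely integrally closed overrings of $\Z[x]$
and of $\Q[x,y]$. Dimension two is optimal here, by the Krull--Akizuki theorem.
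Part (ii) also shows that a GCD domain need not be the limit of any descending
sequence of Pr\"ufer overrings.

The proof has two independent parts, both preceded by the lemmas of
Section~\ref{sec:prelim}. In Sections~\ref{sec:color} and~\ref{sec:split} we
construct the coloring $c$ and prove Theorems~\ref{thm:split}
and~\ref{thm:krull}. For a countable family of DVRs a simple diagonal argument
suffices, and we claim no novelty for that case. In general, a step of the
construction meets valuations that have already received the wrong color. We
show that any failure caused by them produces a failure at an earlier stage.
Sections~\ref{sec:surface}--\ref{sec:large} contain the constructions for
Theorem~\ref{thm:number}.

\section{Preliminaries}\label{sec:prelim}

A valuation ring $V$ of $K$ always has quotient field $K$. We write $\m_V$,
$k_V$ and $v$ for its maximal ideal, residue field and valuation, and we
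normalize discrete valuations to have value group $\Z$. An empty intersection of
subrings of $K$ is $K$.

The following standard facts are used freely. A finite intersection of valuation
rings of $K$ is a B\'ezout domain with quotient field $K$
\cite[(11.11)]{Nagata}, \cite[Theorem~107]{Kaplansky}. Overrings of Pr\"ufer
domains are Pr\"ufer, overrings of PIDs are PIDs, and local Pr\"ufer domains are
valuation rings. By weak approximation, the values of an element at finitely
many distinct DVRs can be prescribed arbitrarily.

\begin{lemma}[Localization]\label{lem:localize}
Let $\Y$ be a finite character family of valuation rings of $K$, let
$R=\bigcap_{V\in\Y}V$, and let $\Sigma\subseteq R\setminus\{0\}$ be
multiplicative. Then $\Sigma^{-1}R=\bigcap_{V\in\Y}\Sigma^{-1}V$.
\end{lemma}

\begin{proof}
An element $x$ of the right side lies outside only finitely many $V\in\Y$. For
each of these choose $s_V\in\Sigma$ with $s_Vx\in V$. Then
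$x\prod s_V\in R$. The other inclusion is clear.
\end{proof}

Define polynomials $f_s\in\Z[X]$, for $s\geq0$, by
\[
 f_s=1+X\prod_{t<s}f_t .
\]
They are monic, of positive degree, and have constant term $1$. Detecting
Pr\"ufer domains through reciprocals of polynomial values is the method of
\cite{Gilmer,Roquette}.

\begin{lemma}[Test polynomials]\label{lem:poly}
Let $z\in K^\times$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each valuation ring $V$ of $K$, at most one $s$ has $f_s(z)\in\m_V$.
\item Let $S$ be a local subring of $K$ that is integrally closed in $K$. If
$z,z^{-1}\notin S$, then $f_s(z)\neq0$ and $1/f_s(z)\notin S$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_s(z)\in\m_V$, then $z$ is integral over $V$, so $z\in V$. Hence
$f_t(z)\in1+\m_V$ for all $t>s$. This proves (i).

In (ii), $z$ is not integral over $S$, so $f_s(z)\neq0$. Suppose that
$e=1/f_s(z)$ lies in $S$. Then $z$ is a root of $ef_s(X)-1\in S[X]$. Thus $ez$
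is integral over $S$, and $z\in\qf(S)$. The leading and constant coefficients of
this polynomial are $e$ and $e-1$, and one of them is a unit. Over a local
integrally closed domain, an element of the quotient field that satisfies a
polynomial with a unit coefficient lies in the domain or has its inverse there
\cite[Theorem~67]{Kaplansky}. This is a contradiction.
\end{proof}

For $y\in K^\times$ and $r\in K$, put
\[
 \tau(y,r)=\{r,\ ry,\ (1-r)/y\}.
\]

\begin{lemma}[Pr\"ufer witnesses]\label{lem:witness}
Let $y\in K^\times$. A Pr\"ufer domain with quotient field $K$ contains
$\tau(y,r)$ for some $r$. A local subring of $K$ containing some $\tau(y,r)$
contains $y$ or $y^{-1}$.
\end{lemma}

\begin{proof}
If $R$ is Pr\"ufer, write $1=r+sy$ with $r,s\in(R:R+Ry)$. Then $r,ry,s\in R$.
For the second assertion, one of $r$ and $1-r$ is a unit of the local ring.
\end{proof}

\section{The coloring}\label{sec:color}

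Fix $K$ and $\X$ as in Theorem~\ref{thm:split}. We color $\X$ in countable
pieces, using a scheduling device of Davies \cite{Davies} in the form given by
Milovich \cite[Lemma~3.17]{Milovich}. The article \cite{SS} is an introduction
to this device and to its use in coloring almost disjoint families. We include a
proof of the part that we need.

Let $\kappa$ be an uncountable cardinal with $\kappa\geq|K|,|\X|$, and fix a
surjection from $\kappa$ onto the set of finite subsets of $\X$. Let $\theta$ be
a regular cardinal so large that all objects considered below belong to
$H(\theta)$, the set of sets of hereditary cardinality less than $\theta$. An
elementary submodel $M$ of $H(\theta)$ contains a witness to each true
existential statement with parameters in $M$. Moreover, every countable set that
is an element of $M$ is a subset of $M$.

Recursively choose countable elementary submodels $M_\alpha$ of $H(\theta)$, for
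$\alpha<\kappa$, such that $M_\alpha$ has as elements the field $K$, the set
$\X$, the chosen surjection, and the sequence $(M_\beta)_{\beta<\alpha}$. Put
$M_{<\alpha}=\bigcup_{\beta<\alpha}M_\beta$. Since $\alpha\in M_\alpha$, each
finite subset of $\X$ is contained in some $M_\alpha$. Also,
\begin{equation}\label{eq:nested}
 \alpha<\beta\ \text{ and }\ \alpha\in M_\beta
 \quad\Longrightarrow\quad M_\alpha\subseteq M_\beta .
\end{equation}
Sums, products and powers in the next lemma are ordinal operations.

\begin{lemma}[Scheduling]\label{lem:schedule}
Let $\alpha<\kappa$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda\leq\kappa$ is an infinite cardinal and $\xi,\eta<\lambda$,
there is $\beta$ with $\alpha<\beta<\alpha+\lambda$ and
$\alpha,\xi,\eta\in M_\beta$.
\item There is $m\in\N$ such that, among any $m+1$ elements of $M_{<\alpha}$,
two belong to a common $M_\beta$ with $\beta<\alpha$.
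\end{enumerate}
\end{lemma}

\begin{proof}
(i) Note that $\alpha+\lambda\leq\kappa$. If $\lambda=\omega$, take
$\beta=\alpha+1$. Otherwise write $\alpha=\lambda\delta+\alpha_0$ with
$\alpha_0<\lambda$. Let $\gamma$ be the successor of the code of
$(\alpha_0,\xi,\eta)$ under G\"odel's pairing function, so that
$\alpha_0<\gamma<\lambda$. Put $\beta=\lambda\delta+\omega^\gamma$. Then
$\alpha<\beta<\alpha+\lambda$. The last term of the Cantor normal form of
$\beta$ is $\omega^\gamma$, and the other terms add up to $\lambda\delta$.
Hence $\alpha,\xi,\eta$ are definable from $\beta\in M_\beta$.

(ii) Divide $\alpha$ by the cardinal $|\alpha|$, divide the remainder by its own
cardinality, and continue. This gives
\[
 \alpha=\nu_1\delta_1+\cdots+\nu_r\delta_r+n,
\]
with infinite cardinals $\nu_1>\cdots>\nu_r$, ordinals $\delta_l<\nu_l^+$, and
$n<\omega$. Thus $\alpha$ is the union of $n$ singletons and $r$ intervals
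$[\sigma,\sigma+\nu\delta)$, where $\nu\delta<\nu^+$ and all exponents in the
Cantor normal form of $\sigma$ are at least $\nu^+$.

Let $\gamma\leq\gamma'$ lie in one such interval. The normal form of $\sigma$ is
an initial part of that of $\gamma'$, so $\sigma\in M_{\gamma'}$. Hence
$M_{\gamma'}$ contains a surjection $g$ from a cardinal at most $\nu$ onto
$[\sigma,\gamma']$. Write $\gamma=g(\xi)$. By (i), there is $\beta$ with
\[
 \gamma'<\beta<\gamma'+\nu\leq\sigma+\nu\delta\leq\alpha
\]
and $\gamma',\xi\in M_\beta$. By \eqref{eq:nested} we have $g\in M_\beta$, hence
$\gamma\in M_\beta$, and hence $M_\gamma\cup M_{\gamma'}\subseteq M_\beta$. So
$m=r+n$ works.
\end{proof}

The countable sets $(\X\cap M_\alpha)\setminus M_{<\alpha}$ partition $\X$, and
we define $c$ on each of them separately. List the countably many pairs
$(j,(P_n)_{n\in\N})$ in which $j\in\N$ and $(P_n)\in M_\alpha$ is a sequence of
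pairwise disjoint finite subsets of $\X$. Empty terms are allowed. Treat these
pairs one at a time. At each step only finitely many points of the current piece
have been colored, so some $P_n$ avoids them. Give color $j$ to the points of
$P_n\setminus M_{<\alpha}$. At the end, give color $0$ to the remaining points
of the piece.

Put
\[
 G_{\alpha,j}=(\X\cap M_{<\alpha})\cup c^{-1}(j).
\]
By construction, for every $j$ and every sequence $(P_n)\in M_\alpha$ of
pairwise disjoint finite subsets of $\X$,
\begin{equation}\label{eq:generic}
 P_n\subseteq G_{\alpha,j}\quad\text{for some }n.
\end{equation}

To handle value groups of uncountable cofinality, we extend \eqref{eq:generic}
to longer families without enlarging the set $G_{\alpha,j}$.

\begin{lemma}[Long families]\label{lem:long}
Let $\alpha<\kappa$, let $\lambda\leq\kappa$ be an uncountable regular cardinal,
let $\xi<\lambda$, and let $H\subseteq\lambda$ be unbounded. Let
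$(P_\eta)_{\eta\in H}$ be a family of pairwise disjoint finite subsets of $\X$.
Suppose that this family is an element of every $M_\beta$ with $\beta>\alpha$
and $\alpha,\xi\in M_\beta$. Then, for each $j$, there are arbitrarily large
$\eta\in H$ with $P_\eta\subseteq G_{\alpha,j}$.
\end{lemma}

\begin{proof}
Given $\eta_0<\lambda$, use Lemma~\ref{lem:schedule}(i) to find $\beta$ with
$\alpha<\beta<\alpha+\lambda$ and $\alpha,\xi,\eta_0\in M_\beta$. The set
$N=\bigcup_{\alpha\leq\gamma<\beta}M_\gamma$ is an element of $M_\beta$ and has
cardinality less than $\lambda$. Therefore infinitely many $\eta\in H$ above
$\eta_0$ satisfy $P_\eta\cap N=\varnothing$. The sequence formed by the first
$\omega$ of these $P_\eta$ belongs to $M_\beta$. By \eqref{eq:generic} at stage
$\beta$, one of its terms lies in $G_{\beta,j}\setminus N\subseteq G_{\alpha,j}$.
\end{proof}

\begin{proposition}\label{prop:color}
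Let $I_1,I_2$ be nonempty totally ordered sets of cardinality at most $\kappa$,
and give $I=I_1\times I_2$ the product order. Let
$(B_{i,t})_{i\in I,\,t\in\N}$ be finite subsets of $\X$ such that, for each
fixed $i$, the sets $B_{i,t}$ are pairwise disjoint. Suppose that $I_1$, $I_2$
and this family are elements of $M_\alpha$. Then, for all $j\in\N$ and
$i_0\in I$, there are $i\geq i_0$ and $t\in\N$ with
$B_{i,t}\subseteq G_{\alpha,j}$.
\end{proposition}

\begin{proof}
Choose in $M_\alpha$ an increasing cofinal sequence of least length in each
factor. If such a sequence is countable, all its terms lie in $M_\alpha$, and we
fix that coordinate at a term at least as large as the coordinate of $i_0$. If
the two sequences have the same uncountable length, we pass to the diagonal. We
may thus assume that $I$ is a point, or $\lambda_1$, or
$\lambda_1\times\lambda_2$, where $\lambda_1<\lambda_2$ are uncountable regular
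cardinals.

We use the $\Delta$-system lemma \cite[Chapter~II]{Kunen}: if
$(C_\eta)_{\eta<\lambda}$ are finite sets and $\lambda$ is uncountable and
regular, there are an unbounded $H\subseteq\lambda$ and a set $\rho$, called the
root, with $C_\eta\cap C_{\eta'}=\rho$ for all distinct $\eta,\eta'\in H$.

To each family $C=(C_i)_{i\in I}$ of finite subsets of $\X$ we attach a set
$\rho(C)$ contained in one of its members. If $I$ is a point, $\rho(C)$ is the
only member. If $I=\lambda_1$, it is a root. If $I=\lambda_1\times\lambda_2$,
first choose for each $\xi<\lambda_1$ a root $C'_\xi$ of $(C_{\xi,\eta})_\eta$,
with index set $H_\xi$. Then let $\rho(C)$ be a root of $(C'_\xi)_\xi$, with
index set $H$. By elementarity, a function making all these choices can be taken
in $M_\alpha$.

We claim that, for $C\in M_\alpha$,
\begin{equation}\label{eq:petals}
 C_i\setminus\rho(C)\subseteq G_{\alpha,j}
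 \quad\text{for a cofinal set of }i\in I.
\end{equation}
This is trivial for a point, and it is Lemma~\ref{lem:long} when $I=\lambda_1$.
In the remaining case, that lemma gives arbitrarily large $\xi\in H$ with
$C'_\xi\setminus\rho(C)\subseteq G_{\alpha,j}$. For such a $\xi$, the family
$(C_{\xi,\eta}\setminus C'_\xi)_{\eta\in H_\xi}$ is definable from
$\xi<\lambda_2$ and elements of $M_\alpha$. By \eqref{eq:nested} the lemma
applies to it as well, and \eqref{eq:petals} follows.

Now define families $C^0,C^1,\ldots$ recursively by $C^n_i=B_{i,t}$, where $t$
is least such that $B_{i,t}$ misses $\rho(C^0)\cup\cdots\cup\rho(C^{n-1})$. This
sequence belongs to $M_\alpha$, and the sets $\rho(C^n)$ are pairwise disjoint.
By \eqref{eq:generic}, some $\rho(C^n)$ lies in $G_{\alpha,j}$. Applying
\eqref{eq:petals} to this $C^n$ finishes the proof.
\end{proof}

\section{The splitting theorem}\label{sec:split}

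Fix $j\in\N$, and put $\Y=\{V\in\X:c(V)\neq j\}$ and $R=\bigcap_{V\in\Y}V$.

\begin{proposition}\label{prop:prufer}
The ring $R$ is a Pr\"ufer domain with quotient field $K$.
\end{proposition}

\begin{proof}
Let $\mathfrak p$ be a prime of $R$ and put $S=R_{\mathfrak p}$. We must show
that $S$ is a valuation ring of $K$. For $V\in\Y$, let
$\widetilde V=(R\setminus\mathfrak p)^{-1}V$. This is a valuation ring of $K$
with $\m_{\widetilde V}\subseteq\m_V$. By Lemma~\ref{lem:localize},
\begin{equation}\label{eq:S}
 S=\bigcap_{V\in\Y}\widetilde V .
\end{equation}
The intersection of a chain of valuation rings of $K$ is a valuation ring of
$K$. It therefore suffices to prove that the rings $\widetilde V$ are pairwise
comparable.

Suppose they are not. Let $\alpha$ be least such that $M_\alpha$ contains
$U,V\in\Y$ with $\widetilde U$ and $\widetilde V$ incomparable. Then
$U\nsubseteq\widetilde V$ and $V\nsubseteq\widetilde U$. The sets
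\[
 I_1=\{aV:0\neq a\in U\},\qquad I_2=\{bU:0\neq b\in V\}
\]
are totally ordered by inclusion. For each $i\in I_1\times I_2$, choose
$a_i\in U$ and $b_i\in V$ with $i=(a_iV,b_iU)$, by a function belonging to
$M_\alpha$. Put $z_i=a_i/b_i$. There is $i_0$ such that $a_i\notin\widetilde V$
and $b_i\notin\widetilde U$ for all $i\geq i_0$. For these $i$ we have
$z_i\notin\widetilde V$ and $z_i^{-1}\notin\widetilde U$, so
\begin{equation}\label{eq:bad}
 z_i,\ z_i^{-1}\notin S\qquad(i\geq i_0).
\end{equation}

Let $m$ be given by Lemma~\ref{lem:schedule}(ii), and divide $\N$ into
consecutive blocks $L_0,L_1,\ldots$ of $m+1$ integers each. Put
\[
 B_{i,t}=\{W\in\X:0\neq f_s(z_i)\in\m_W\text{ for some }s\in L_t\}.
\]
These sets are finite by finite character. For fixed $i$ they are pairwise
disjoint by Lemma~\ref{lem:poly}(i). Their definition involves neither
$\mathfrak p$ nor $c$, and the family belongs to $M_\alpha$.
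Proposition~\ref{prop:color} gives $i\geq i_0$ and $t$ with
$B_{i,t}\subseteq G_{\alpha,j}$.

Let $s\in L_t$. By \eqref{eq:bad} and Lemma~\ref{lem:poly}(ii), $f_s(z_i)$ is
nonzero and its inverse is not in $S$. By \eqref{eq:S}, there is $W_s\in\Y$ with
\[
 f_s(z_i)\in\m_{\widetilde W_s}\subseteq\m_{W_s}.
\]
Thus $W_s\in B_{i,t}\subseteq G_{\alpha,j}$. Since $c(W_s)\neq j$, it follows
that $W_s\in M_{<\alpha}$.

The $m+1$ rings $\widetilde W_s$ are pairwise incomparable. Indeed, if
$\widetilde W_s\subseteq\widetilde W_{s'}$, then both $f_s(z_i)$ and
$f_{s'}(z_i)$ lie in $\m_{\widetilde W_s}$, so $s=s'$ by
Lemma~\ref{lem:poly}(i). By the choice of $m$, two of the $W_s$ belong to a
common $M_\beta$ with $\beta<\alpha$. This contradicts the minimality of
$\alpha$.
\end{proof}

\begin{proposition}\label{prop:pid}
If $\X$ consists of DVRs, then $R$ is a PID.
\end{proposition}

\begin{proof}
We claim that for each $V\in\Y$ there is $\pi_V\in K^\times$ with $v(\pi_V)=1$
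that is a unit in every other member of $\Y$. We argue by induction on the least
$\alpha$ with $V\in M_\alpha$.

By finite character and weak approximation, we can choose successively
$d_0,d_1,\ldots\in K^\times$ with $v(d_n)=1$ such that the finite sets
\[
 P_n=\{W\in\X\setminus\{V\}:w(d_n)\neq0\}
\]
are pairwise disjoint. Such a sequence exists in $M_\alpha$ by elementarity. By
\eqref{eq:generic}, $P_n\cap\Y\subseteq M_{<\alpha}$ for some $n$. The induction
hypothesis allows us to put
\[
 \pi_V=d_n\prod_{W\in P_n\cap\Y}\pi_W^{-w(d_n)},
\]
which proves the claim.

The element $\pi_V$ generates the prime ideal $\m_V\cap R$. Every nonzero
$x\in R$ is a unit times the finite product $\prod_{V\in\Y}\pi_V^{v(x)}$. Hence
$R$ is a unique factorization domain. It is Pr\"ufer by
Proposition~\ref{prop:prufer}, so it is a PID.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:split} and~\ref{thm:krull}]
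Theorem~\ref{thm:split} consists of Propositions~\ref{prop:prufer}
and~\ref{prop:pid}. If $D=\bigcap_{V\in\X}V$, then $D=R_0\cap R_1$. Moreover,
the rings $\bigcap_{c(V)\leq n}V$ form a descending sequence with intersection
$D$, and the ring with index $n$ is an overring of $R_{n+1}$. This gives all the
asserted representations. Conversely, the intersection of two PID overrings is a
finite character intersection of DVRs, and so is a Krull domain.
\end{proof}

\section{Overrings of a two-dimensional domain}\label{sec:surface}

Let $\Lambda$ be $\Z$ or a countable field, and let $A\supseteq\Lambda$ be a
two-dimensional domain finitely generated over $\Lambda$. This covers all cases
of Theorem~\ref{thm:number}(i). The field $K=\qf(A)$ is countable.

Call a DVR $V\supseteq\Lambda$ of $K$ \emph{exceptional} if the image of
$\Lambda$ in $k_V$ is a field over which $k_V$ is a function field in one
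variable. For such a $V$, let $\U(V)$ be the set of valuation rings $U$ of $K$
with $\Lambda\subseteq U\subseteq V$. Apart from $V$ itself, these correspond to
the places of $k_V$. Hence each element of $V$ lies in all but finitely many of
them. The ring
\[
 V^\flat=\bigcap_{U\in\U(V)}U
\]
is the inverse image of the field of constants of $k_V$. It is local with
maximal ideal $\m_V$, and it is not a valuation ring. Consequently it contains
no Pr\"ufer domain with quotient field $K$.

\begin{lemma}\label{lem:exceptional}
Let $B$ be a finitely generated overring of $A$. Suppose that $a,b\in K^\times$
lie in the maximal ideal of a valuation overring of $B$. Then there is an
exceptional $V$ with $B\subseteq V^\flat$ and $v(a),v(b)\geq2$.
\end{lemma}

\begin{proof}
Choose a maximal ideal $\mathfrak n$ of $B_1=B[a,b]$ containing $a$ and $b$. It
has height two, and $B_1/\mathfrak n$ is finite over the image of $\Lambda$,
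which is a field. Let $V_1$ be the local ring at a generic point of the
exceptional divisor of the normalized blowup of $\mathfrak n$. It has center
$\mathfrak n$ and is exceptional by the dimension formula. Thus
$B_1\subseteq V_1^\flat$.

Choose $t\in V_1$ with transcendental residue $\bar t$. The residue map sends
$B_2=B_1[t,a/t,b/t]$ onto the polynomial ring $(B_1/\mathfrak n)[\bar t\,]$, and
it sends $a/t$ and $b/t$ to zero. Hence $B_2$ has a maximal ideal containing
$t$, $a/t$ and $b/t$. Blowing up this ideal in the same way gives the required
$V$.
\end{proof}

Fix a set $J$ of cardinality $n$, where $1\leq n\leq\aleph_0$. A \emph{state}
consists of two pieces of data. The first is a family $(A_j)_{j\in J}$ of
finitely generated overrings of $A$, only finitely many of which are distinct.
The second is a finite set $F$ of pairs $(V,E)$, with $V$ exceptional and
$\varnothing\neq E\subseteq J$. For each $(V,E)\in F$ we require:
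\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $A_j\subseteq V$ for all $j\in E$;
\item each $U\in\U(V)$ contains $A_j$ for all but at most one $j\in E$.
\end{enumerate}
The same ring $V$ may occur in several pairs. We enlarge states by two kinds of
moves.

\begin{lemma}[B\'ezout move]\label{lem:move1}
Given a state, $j\in J$ and $z\in K^\times$, one can enlarge $A_j$ alone to
obtain a state in which $A_j+A_jz$ is a principal fractional ideal.
\end{lemma}

\begin{proof}
Form a set $\mathcal Z$ of valuation rings as follows. For each $(V,E)\in F$
with $j\in E$, include $V$ and every $U\in\U(V)$ that fails to contain $A_i$ for
some $i\in E\setminus\{j\}$. This set is finite, by (S1) and the finiteness
assumptions on the $A_i$. Its intersection $S$ is therefore B\'ezout with
quotient field $K$. Choose $r,s\in S$ such that $d=r+sz$ generates $S+Sz$, and
adjoin $r,s,1/d,z/d\in S$ to $A_j$. Then $A_j+A_jz=A_jd$, and (S1) persists.

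To check (S2), let $j\in E$ and $U\in\U(V)$. If $U$ contains all $A_i$ with
$i\in E\setminus\{j\}$, there is nothing to prove. Otherwise $U$ contained the
old $A_j$ and belongs to $\mathcal Z$, so it contains the new $A_j$.
\end{proof}

\begin{lemma}[Descent move]\label{lem:move2}
Given a state, let $(V,E)\in F$ with $|E|\geq2$, let $z\in K\setminus V$, and
let $r\in K\setminus V^\flat$. There are a larger state, a pair $(V',E')$ in it,
and an element $x\in K\setminus V'$ such that
\[
 |E\setminus E'|\leq1,\qquad x/z,\ x/r\in A_j\quad\text{for all }j\in J.
\]
\end{lemma}

\begin{proof}
Choose $U\in\U(V)$ with $r\notin U$, and put $E'=\{j\in E:A_j\subseteq U\}$. By
(S2), $|E\setminus E'|\leq1$, so $E'\neq\varnothing$. The ring $B$ generated by
the $A_j$ with $j\in E'$ is finitely generated and lies in $U$. Also
$1/z,1/r\in\m_U$. Lemma~\ref{lem:exceptional} gives an exceptional $V'$ with
$B\subseteq(V')^\flat$ and $v'(z),v'(r)\leq-2$. Adding $(V',E')$ to $F$ produces
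a state.

By weak approximation, choose $x$ with $v'(x)=-1$ and with sufficiently large
value at the other DVRs occurring in $F$. Then $x/z$ and $x/r$ lie in $\m_W$ for
every $W$ occurring in $F$, including $V'$. They therefore lie in every member
of every $\U(W)$. Adjoining them to all the $A_j$ preserves (S1) and (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}\textup{(i)}]
By Lemma~\ref{lem:exceptional}, there is an exceptional $V_0$ with
$A\subseteq V_0^\flat$. Start with $F=\{(V_0,J)\}$ and $A_j=A$ for all $j$.
Since $K$ and $J$ are countable, we can form an increasing sequence of states in
which the B\'ezout move is made for every $(j,z)$, and the descent move is made
for every pair $(V,E)$ with $|E|\geq2$ that ever appears, every $z\notin V$, and
every $r\notin V^\flat$. Let $F_\infty$ be the set of all pairs that appear, and
put
\[
 S_j=\bigcap_{(V,E)\in F_\infty,\ j\in E}V,
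 \qquad
 D=\bigcap_{j\in J}S_j=\bigcap_{(V,E)\in F_\infty}V .
\]
By (S1), the ring $S_j$ contains $A_j$ at every stage. The B\'ezout moves thus
make $S_j$ a B\'ezout overring of $A$. Hence $D$ is a countable intersection of
DVRs containing $A$, and $\pr(D)\leq n$.

Let $Q_1,\ldots,Q_m$ be Pr\"ufer overrings of $D$, with $m<n$. Put $E_0=J$ and
choose $z_0\notin V_0$. Suppose that $1\leq i\leq m$ and that we have
$(V_{i-1},E_{i-1})\in F_\infty$ and $z_{i-1}\notin V_{i-1}$, with
$|J\setminus E_{i-1}|\leq i-1$. Then $|E_{i-1}|\geq2$. Since $Q_i$ is Pr\"ufer,
there is $r_i\in Q_i\setminus V_{i-1}^\flat$. The descent move for these data
supplies $(V_i,E_i)\in F_\infty$ with $|J\setminus E_i|\leq i$, and an element
\[
 z_i\in z_{i-1}D\cap r_iD,\qquad z_i\notin V_i .
\]
The last element $z_m$ lies in $r_iD\subseteq Q_i$ for every $i$, but it does
not lie in $D$. Therefore $\pr(D)=n$.
\end{proof}

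\section{A GCD domain with no finite Pr\"ufer representation}\label{sec:gcd}

We next isolate a first-order condition that rules out finite representations.
For a domain $D\neq K$ with quotient field $K$, consider the following property.
\begin{enumerate}[label=\textup{(E)}]
\item For every $z\in K\setminus D$ there is $y\in K^\times$ such that, for
every $r\in K$, some $r'\in\tau(y,r)$ satisfies $zD\cap r'D\nsubseteq D$.
\end{enumerate}
By Lemma~\ref{lem:witness}, property (E) implies
\begin{equation}\label{eq:essential}
 zD\cap R\nsubseteq D
 \quad\text{for every }z\in K\setminus D
 \text{ and every Pr\"ufer overring }R.
\end{equation}
In other words, $R/D$ is an essential submodule of $K/D$. A finite intersection
of essential submodules of a nonzero module is nonzero, so $\pr(D)$ is infinite.

Let $K=\Q(x_1,x_2,\ldots)$. We construct a countable tree of valuation rings of
$K$, with root $K$. To each node $W$ we assign a two-dimensional regular local
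ring with quotient field $k_W$, of the form
\begin{equation}\label{eq:OW}
 O_W=L(Z)[X,Y]_{(X,Y)} .
\end{equation}
Here $L$ is a subfield of $k_W$, the set $Z$ is infinite, and $Z\cup\{X,Y\}$ is
algebraically independent over $L$. At the root, take $L=\Q$, $X=x_1$, $Y=x_2$
and $Z=\{x_3,x_4,\ldots\}$.

Let $T_W\subseteq W$ be the inverse image of $O_W$. The \emph{children} of $W$
are the inverse images of the localizations of $O_W$ at its height-one primes.
The ring $T_W$ is local, is not a valuation ring, and is the intersection of the
children of $W$. Its localizations at primes are $T_W$, the children of $W$, the
node $W$, and the ancestors of $W$.

For $z\in K^\times$, the ideal $T_W\cap zT_W$ is principal. This is clear if $z$
or $z^{-1}$ lies in $\m_W$. Otherwise the ideal is the inverse image of the
nonzero principal ideal $O_W\cap\bar zO_W$, and any lift of a generator
generates it.

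It remains to say how $O_V$ is chosen for a child $V$ of $W$. The corresponding
prime of $O_W$ is generated by a polynomial $g$ whose coefficients involve only
finitely many elements of $Z$. Moving these into $L$, we may assume that
$g\in L[X,Y]$. Put
\[
 C_0=L[X,Y]_{(X,Y)}/(g),\qquad C=O_W/(g).
\]
The one-dimensional local domain $C$ is a localization of $C_0[Z]$ dominating
$C_0$, and $k_V=\qf(C_0)(Z)$. We choose distinct $X',Y'\in Z$ and put
\[
 O_V=\qf(C_0)(Z\setminus\{X',Y'\})[X',Y']_{(X',Y')} .
\]
This again has the form \eqref{eq:OW}, and
\begin{equation}\label{eq:independent}
 C_0[Z]\subseteq C\cap O_V,\qquad C_0\setminus\{0\}\subseteq O_V^\times .
\end{equation}
A suitable choice of $X',Y'$ makes any given finite subset of $k_V^\times$
consist of units of $O_V$. We use this freedom in Proposition~\ref{prop:gcd}.

\begin{lemma}[Finite subtrees]\label{lem:subtree}
Let $F$ be a finite nonempty set of nodes, closed under taking ancestors, and
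put $B_F=\bigcap_{W\in F}T_W$. Then $B_F$ is semilocal, each $T_W$ with $W\in F$
is a localization of $B_F$, and each localization of $B_F$ at a maximal ideal is
one of these rings.
\end{lemma}

\begin{proof}
The nonunits of $B_F$ are covered by the contractions of the maximal ideals of
the $T_W$. By prime avoidance, every maximal ideal is one of these contractions.
It thus suffices to show that each $T_W$ is a ring of fractions of $B_F$. This
is trivial if $F=\{K\}$.

Assume the assertion for $F$, and let $V\notin F$ be a child of $W\in F$. Put
$B=B_F$, $B'=B\cap T_V$ and $P=\m_V\cap B$. Then $B_P=V$. Among the rings
$T_{W'}$ with $W'\in F$, only $T_W$ has $V$ as a localization. Hence $P$ lies in
just one maximal ideal of $B$, and $B/P=C$. The ring $B'$ consists of the
elements of $B$ whose residues lie in $O_V$.

Let $b\in B$. By \eqref{eq:independent}, there is a unit $h$ of $C$ with
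$h,h\bar b\in O_V$. Since $B$ is semilocal, $h$ lifts to a unit $e$ of $B$. Then
$e,eb\in B'$. So $B$ is a ring of fractions of $B'$, and the same holds for
every $T_{W'}$ with $W'\in F$.

Finally, let $z\in T_V$. Choose $s\in B\setminus P$ with $sz\in B$, and choose a
nonzero nonunit $q$ of $C_0$. As $C$ is local of dimension one, $\bar s$ divides
a power of $q$ in $C$. After replacing $s$ by a multiple, we may assume that
$\bar s$ is a power of $q$. By \eqref{eq:independent}, $s$ is then a unit of
$T_V$, and $s,sz\in B'$. Thus $T_V$ is also a ring of fractions of $B'$.
\end{proof}

\begin{proposition}\label{prop:gcd}
The tree can be chosen so that the intersection $D$ of its nodes is a GCD domain
with quotient field $K$ satisfying \textup{(E)}. In particular,
$\pr(D)=\aleph_0$.
\end{proposition}

\begin{proof}
Enumerate $K^\times$ as $z_0,z_1,\ldots$. At step $n$, the rings $O_W$ have been
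chosen on a finite set $F_n$ closed under ancestors, with $F_0=\{K\}$. Put
$B=B_{F_n}$. By Lemma~\ref{lem:subtree}, the ideal $B\cap z_nB$ is locally
principal in a semilocal domain, so it is principal. Let $a_n$ generate it, and
put $b_n=a_n/z_n$. Localizing, we find that
\begin{equation}\label{eq:coprime}
 a_n,b_n\in V,\quad\text{and one of them is a unit of }V,
\end{equation}
whenever $V$ belongs to $F_n$ or is a child of a member of $F_n$.

Now select such a child $V\notin F_n$ and put $F_{n+1}=F_n\cup\{V\}$. Choose
$O_V$ so that those $a_l,b_l$ with $l\leq n$ which are units of $V$ are units of
$T_V$. Each node has countably many children, so we can arrange that every node
is eventually selected.

If $V$ is selected at step $n$ or later and satisfies \eqref{eq:coprime}, then
the choice of $O_V$ transmits \eqref{eq:coprime} to its children. Hence
\eqref{eq:coprime} holds at every node. It follows that $a_n,b_n\in D$, so
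$\qf(D)=K$, and that $v(a_n)=\max\{0,v(z_n)\}$ at every node. Consequently, for
all $z,z'\in K^\times$ there is $x\in K^\times$ with
\begin{equation}\label{eq:lcm}
 v(x)=\max\{v(z),v(z')\}\ \text{ at every node},
 \qquad zD\cap z'D=xD .
\end{equation}
Thus $D$ is a GCD domain, and plainly $D\neq K$.

To verify (E), let $z\notin D$ and choose a node $W$ with $z\notin W$. Choose
$y$ with $y,y^{-1}\notin T_W$. For any $r\in K$, Lemma~\ref{lem:witness} gives
$r'\in\tau(y,r)$ outside $T_W$. Some child $V$ of $W$ then omits $r'$, and it
also omits $z$. By \eqref{eq:lcm}, a generator of $zD\cap r'D$ lies outside $V$,
hence outside $D$. Finally, $\pr(D)\leq\aleph_0$ because the tree is countable.
\end{proof}

\section{GCD domains with no countable Pr\"ufer representation}\label{sec:large}

We pass from $\aleph_0$ to larger cardinals by taking elementary extensions.

\begin{proof}[Proof of Theorem~\ref{thm:number}\textup{(ii)}]
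Proposition~\ref{prop:gcd} settles the case $\kappa=\aleph_0$, so let $\kappa$
be uncountable and regular. Enumerate the nodes of the tree as
$V_0,V_1,\ldots$, and put $S_N=V_0\cap\cdots\cap V_N$. These are B\'ezout
overrings of $D$, decreasing in $N$, with intersection $D$.

Let $\mathfrak A_0$ be the two-sorted structure consisting of the field $K$, the
ordered set $\N$, the subset $D$, and the relation $x\in S_N$. Build an
elementary chain $(\mathfrak A_\alpha)_{\alpha<\kappa}$, taking unions at limit
stages, in which $\mathfrak A_{\alpha+1}$ realizes all types in one variable
over $\mathfrak A_\alpha$. Denote the components of its union by $K^*$, $\N^*$,
$D^*$ and $S_N^*$.

By elementarity, $D^*\neq K^*$ is a GCD domain with quotient field $K^*$
satisfying (E). Likewise, the rings $S_N^*$, for $N\in\N^*$, are B\'ezout
overrings of $D^*$, decreasing in $N$, with intersection $D^*$. Each
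$\mathfrak A_{\alpha+1}$ contains an index larger than all indices in
$\mathfrak A_\alpha$. So $\N^*$ has a cofinal subset of cardinality $\kappa$,
and $D^*$ is an intersection of $\kappa$ B\'ezout overrings.

Now let $(R_\beta)_{\beta<\mu}$ be arbitrary Pr\"ufer overrings of $D^*$, with
$\mu<\kappa$. We construct $z_\beta\in K^*\setminus D^*$, for $\beta\leq\mu$,
such that
\[
 z_\gamma\in z_\beta D^*\quad(\beta<\gamma\leq\mu),
 \qquad z_{\beta+1}\in R_\beta\quad(\beta<\mu).
\]
Choose $z_0\notin D^*$ arbitrarily. At successor steps use
\eqref{eq:essential}, which follows from (E) for all Pr\"ufer overrings,
definable or not. At a limit $\gamma$, consider the conditions $x\notin D^*$ and
$x\in z_\beta D^*$ for $\beta<\gamma$. Any finitely many of them are satisfied
by some $z_\beta$. Since $\kappa$ is regular, all their parameters lie in one
$\mathfrak A_\alpha$. They therefore have a common solution $z_\gamma$ in
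$\mathfrak A_{\alpha+1}$.

The element $z_\mu$ lies in every $R_\beta$ but not in $D^*$. Hence
$\pr(D^*)=\kappa$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:krull} and~\ref{thm:number} separate unique factorization from
the mere existence of greatest common divisors. A unique factorization domain is
the intersection of two PID overrings, whereas no cardinal bounds the number of
Pr\"ufer overrings needed for a GCD domain. Our constructions do not decide
whether $\pr(D)$ can be a singular cardinal, or whether
Theorem~\ref{thm:number}(i) holds over uncountable ground fields.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AA}
D.~D. Anderson and D.~F. Anderson,
\emph{Finite intersections of PID or factorial overrings},
Canad. Math. Bull. \textbf{28} (1985), 91--97.

\bibitem{Davies}
R.~O. Davies,
\emph{Covering the plane with denumerably many curves},
J. London Math. Soc. \textbf{38} (1963), 433--438.

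\bibitem{Gilmer}
R. Gilmer,
\emph{Two constructions of Pr\"ufer domains},
J. Reine Angew. Math. \textbf{239/240} (1969), 153--162.

\bibitem{Kaplansky}
I. Kaplansky,
\emph{Commutative Rings}, revised ed.,
University of Chicago Press, Chicago, 1974.

\bibitem{Kunen}
K. Kunen,
\emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{Milovich}
D. Milovich,
\emph{Noetherian types of homogeneous compacta and dyadic compacta},
Topology Appl. \textbf{156} (2008), 443--464.

\bibitem{Nagata}
M. Nagata,
\emph{Local Rings},
Interscience, New York, 1962.

\bibitem{OlbGeom}
B. Olberding,
\emph{On the geometry of Pr\"ufer intersections of valuation rings},
Pacific J. Math. \textbf{273} (2015), 353--368; arXiv:1408.5361.

\bibitem{OlbFin}
B. Olberding,
\emph{Finite intersections of Pr\"ufer overrings},
in: Advances in Commutative Algebra (A.~Badawi and J.~Coykendall, eds.),
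Trends in Mathematics, Birkh\"auser, Singapore, 2019.

\bibitem{OR}
B. Olberding and M. Roitman,
\emph{The minimal number of generators of an invertible ideal},
in: Multiplicative Ideal Theory in Commutative Algebra,
Springer, New York, 2006, 349--367.

\bibitem{Roquette}
P. Roquette,
\emph{Principal ideal theorems for holomorphy rings in fields},
J. Reine Angew. Math. \textbf{262/263} (1973), 361--374.

\bibitem{SS}
D.~T. Soukup and L. Soukup,
\emph{Infinite combinatorics plain and simple},
J. Symb. Log. \textbf{83} (2018), 1247--1281; arXiv:1705.06195.

\bibitem{TN}
V.-H. Tran and T.~M. Nguyen,
\emph{Alternating divisoriality of prime ideals along infinite chains of
B\'ezout domains},
arXiv:2610.00076 (2026).

\end{thebibliography}

\end{document}
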